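\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\ri}{{\rm i}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}_\eps}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\uapp}{u^{\rm app}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title[Coupled Mode Equations in Rough Periodic Media]{Coupled Mode Equations
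in Rough Periodic Media of Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider wave packets of amplitude $\eps^{1/2}$ and width $\eps^{-1}$ in the
periodic cubic Gross-Pitaevskii equation on $\R^d$. For bounded measurable
coefficients, and with no assumption on the band structure, we prove that such
a packet is uniformly close to an exact solution on times of order $\eps^{-1}$
if and only if its envelopes solve the full system of coupled mode equations.
Band crossings and infinitely many resonant modes are allowed. For finitely
many modes and envelopes with $s\le2$ derivatives in the Wiener algebra the
error is $O(\eps^{(1+s)/2})$, and this exponent is optimal. For $d\leq3$ and
$s=2$ the solution can be started exactly at the packet. For $d\geq4$ this is
false in general, and we find the precise H\"older threshold $d/2-2$ for the
coefficient of the nonlinearity.
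\end{abstract}

\maketitle

{\bf Key-words:} wave packets, coupled mode equations, rough periodic media,
resonances, band crossing, approximation error, Gross-Pitaevskii

\section{Introduction}\label{S:intro}

A small and broad wave packet in a periodic medium may be carried by several
Bloch waves of the same frequency. Its envelopes then travel with different
velocities and exchange energy through the nonlinearity and through weak
perturbations of the medium. They are modeled by a first order system, the
coupled mode equations (CMEs). We ask exactly when this description is correct
in the supremum norm. In particular we allow media with jumps, degenerate
Bloch eigenvalues, and resonances with further Bloch waves.

The model is the Gross-Pitaevskii equation
\begin{equation}\label{E:GP}
\ri\pa_tu+\Delta u-(V(x)+\eps W(x))u-\sigma(x)|u|^2u=0,\qquad x\in\R^d,
\end{equation}
where $0<\eps\leq1$, the real functions $V,\sigma$ are defined on
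$\T:=\R^d/2\pi\Z^d$, and $W(x)=\sum_nw_ne^{\ri l^{(n)}\cdot x}$ is real, with
$l^{(n)}\in\R^d$. By a \emph{solution} on $[0,t_*]$ we mean a bounded function
which is weak-$*$ continuous in $t$ with values in $L^\infty(\R^d)$ and
satisfies \eqref{E:GP} in distributions.

We identify the Brillouin zone $\B:=(-\frac12,\frac12]^d$ with $\R^d/\Z^d$. A
function $f$ is $k$-quasiperiodic if $e^{-\ri k\cdot x}f$ is periodic. For two
such functions put $\langle f,g\rangle:=\int_\T f\bar g\dd x$. Fix a frequency
$\omega_0\in\R$, let $\cL_k$ be the operator $\cL:=-\Delta+V-\omega_0$ on
$k$-quasiperiodic functions, and let $P_k$ be the orthogonal projection onto
$\cE_k:=\ker\cL_k$. Thus $\cE_k$ consists of all Bloch waves with wave vector
$k$ and frequency $\omega_0$.

A \emph{profile} is a family $a=(a_k)_{k\in\B}$ of functions
$a_k(X,x)=\int_{\R^d}\hat a_k(K,x)e^{\ri K\cdot X}\dd K$ which are
$k$-quasiperiodic in $x$. For $s\geq0$ let $\cA^s$ be the space of profiles with
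\[
\hat a_k(K,\cdot)\in\cE_k,\qquad
\|a\|_s:=\sum_{k\in\B}\int_{\R^d}(1+|K|)^s\|\hat a_k(K,\cdot)\|_{L^2(\T)}\dd K<\infty .
\]
At most countably many $a_k$ are then nonzero. For a profile depending on the
slow time $T$ the wave packet is
\begin{equation}\label{E:uapp}
\uapp(x,t):=\eps^{1/2}e^{-\ri\omega_0t}\sum_{k\in\B}a_k(\eps x,x,\eps t).
\end{equation}
The CMEs, understood in distributions in $(X,T)$, are
\begin{equation}\label{E:CME}
\ri\pa_Ta_k=P_k\big(Da_k+\cG(a)_k\big)\quad\text{for all }k\in\B,
\qquad D:=-2\nabla_X\cdot\nabla_x,
\end{equation}
where, with indices taken modulo $\Z^d$,
\[
\cG(a)_k:=\sum_nw_ne^{\ri l^{(n)}\cdot x}a_{k-l^{(n)}}
+\sigma(x)\sum_{k_1-k_2+k_3=k}a_{k_1}\overline{a_{k_2}}a_{k_3}.
\]
Their familiar form in terms of scalar envelopes is given in
Sec.~\ref{S:formal}.

In one dimension CMEs were justified in \cite{GWH01,SU01} for infinitesimal
contrast and in \cite{DH17} for finite contrast. For general $d$, smooth $V$,
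constant $\sigma$ and $W=0$, the paper \cite{GMS08} treats finite mode systems
which are closed up to an order growing with $d$ and contain no band crossing.
Dirac points are treated for smooth potentials in \cite{AS18} ($d=2$) and
recently in \cite{Dan26} ($d=1$), and on periodic graphs in \cite{GPS16}. For
constant coefficients, \cite{CDS10} handles countably many phases in the
Wiener algebra framework of \cite{JMR94}. Resonance invariant sets of modes
are also studied in \cite{BF08}.

The closest result is Theorem~1 of Dohnal and Wahlers \cite{DW}. It gives the
error $O(\eps^{3/2})$ for $t\leq T_0/\eps$, a finite sum $W$ and finitely many
carriers. It assumes that the bands and the Bloch functions are regular at the
carriers (conditions (A2), (A6) there) and that no further Bloch wave is
resonant with the terms of $\cG(a)$ (condition (A3)). It also needs
\[
V\in H^{2\lceil d/2\rceil+d+}(\T),\qquad\sigma\in H^{2\lceil d/2\rceil+2}(\T),
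\qquad a\in C([0,T_0],\cA^s),\ \ s>2\lceil d/2\rceil+d+2 .
\]
For $d=3$ this means $V\in H^{7+}$, $\sigma\in H^6$ and $s>9$. We obtain the
same estimate for $d\leq3$ with $V\in L^2$, $\sigma\in L^\infty$ and $s=2$. In
every dimension we remove (A2) and (A6), and replace (A3) by a condition which
is necessary and sufficient.

Our standing assumptions are (H1) and (H2). The other two are used only where
stated.
\begin{itemize}
\item[(H1)] $\sigma\in L^\infty(\T)$ and $V\in L^q(\T)$ for some $q\geq2$ with
$q>d/2$.
\item[(H2)] $\sum_n|w_n|<\infty$.
\item[(H3)] There is a finite set $J\subset\B$ such that $a_k=\cG(a)_k=0$ for
all $k\notin J$ and all $T$.
\item[(H4)] For some $r\geq0$ with $r>d/2-2$ we have $V\in H^r(\T)$,
multiplication by $\sigma$ is bounded on $H^r(\T)$, and
$\sum_n|w_n|(1+|l^{(n)}|)^r<\infty$.
\end{itemize}
Condition (H3) excludes no resonance. It holds whenever $W$ and \eqref{E:uapp}
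are finite sums. For $d\leq3$, condition (H4) with $r=0$ follows from (H1) and
(H2). For $d\geq4$ it holds if $W$ is a finite sum and $V,\sigma\in C^\beta(\T)$
with $\beta>d/2-2$.

\begin{theorem}\label{T:main}
Let $d\geq1$, assume (H1) and (H2), and let $a\in C([0,T_0],\cA^0)$.
\begin{itemize}
\item[(i)] Equation \eqref{E:GP} has solutions $u=u_\eps$ on $[0,T_0/\eps]$ with
\[
\sup_{0\leq t\leq T_0/\eps}\|u(\cdot,t)-\uapp(\cdot,t)\|_{L^\infty}
=o(\eps^{1/2})\qquad(\eps\to0)
\]
if and only if $a$ solves \eqref{E:CME}.
\item[(ii)] Let $a$ solve \eqref{E:CME} and satisfy (H3) and
$\sup_T\|a(T)\|_s\leq M$ for some $s\in(0,2]$. There is a constant $C$,
depending only on $M$, $J$, $\omega_0$ and the coefficients, such that for
$C\eps^{s/2}e^{CT_0}\leq1$ equation \eqref{E:GP} has a solution with
\begin{equation}\label{E:main}
\|u(\cdot,t)-\uapp(\cdot,t)\|_{L^\infty}\leq C\eps^{(1+s)/2}e^{C\eps t}
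\quad\text{for all }t\in[0,T_0/\eps].
\end{equation}
\end{itemize}
The solutions can be chosen continuous, with $u(x,t)\to0$ as $|x|\to\infty$.
\end{theorem}

\begin{theorem}\label{T:ivp}
Assume in addition (H4) and $a(0)\in\cA^{r+2}$. Then the solutions in
Theorem~\ref{T:main} can be chosen with $u(\cdot,0)=\uapp(\cdot,0)$, with $C$
now depending also on $r$ and $\|a(0)\|_{r+2}$. In particular, for $d\leq3$ this
holds under (H1), (H2) and $a(0)\in\cA^2$.
\end{theorem}

For $s=2$ the error in \eqref{E:main} is $O(\eps^{3/2})$, and
Theorem~\ref{T:ivp} contains the theorem of \cite{DW}, see
Sec.~\ref{S:formal}. The exponent is optimal for each $s$ by
Proposition~\ref{P:rate} below. Since $C$ does not depend on $T_0$, the
estimate also reaches beyond the standard time scale. If $a$ satisfies (H3) and
is bounded in $\cA^2$ for all $T\geq0$, as is a standing gap soliton in $\cA^2$,
then for each $\kappa\in(0,1)$ the error is $O(\eps^{3/2-\kappa})$ up to
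$t=\kappa|\log\eps|/(C\eps)$.

One would like Theorem~\ref{T:ivp} to hold for bounded coefficients in all
dimensions. This fails for every $d\geq4$, exactly at the threshold in (H4).

\begin{theorem}\label{T:counter}
Let $d\geq4$, $V=W=0$ and $\omega_0=0$. There is a real
$\sigma\in C^{d/2-2}(\T)$ of mean zero with the following property. Let $A$ be a
Schwartz function with $A(0)=1$. Then $\uapp=\eps^{1/2}A(\eps x)$ comes from a
stationary solution of \eqref{E:CME}, but there is no sequence $\eps\to0$ along
which \eqref{E:GP} has solutions on $[0,5]$ with
\[
u(\cdot,0)=\uapp(\cdot,0),\qquad
\sup_{0\leq t\leq5}\|u(\cdot,t)-\uapp(\cdot,t)\|_{L^\infty}=O(\eps^{3/2}).
\]
\end{theorem}

For $d\geq4$ the range of $q$ in (H1) cannot be enlarged either. Let $p>0$ be
smooth on $\T\setminus\{0\}$ and equal to $\log\log(1/|x|)$ near $0$. Then
$V:=\Delta p/p$ is in $L^{d/2}(\T)$ and has the unbounded Bloch wave $p$. We do
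not know the optimal H\"older condition on $V$ or the optimal weight for $a(0)$
in Theorem~\ref{T:ivp} when $d\geq4$. As in \cite{DW}, and unlike
\cite{GMS08,CDS10}, all our carriers have the same frequency.

The proof uses $L^1$-norms in the Bloch variable, as in \cite{DH17,DR20,DW},
and a standard two-scale corrector. Rough coefficients prevent differentiation
in $x$, so we differentiate in $t$, an idea due to Kato \cite{Kato87}. The main
additional step is to take $m>d/4$ time derivatives and to measure the $j$-th
one in $L^{2m/j}(\T)$. This gives an algebra norm which controls the supremum
and is recovered from $L^2$-estimates by elliptic regularity. Compatibility
conditions are avoided by switching the residual on gradually before $t=0$.

In Sec.~\ref{S:formal} we derive the CMEs formally and compare them with those
of \cite{DW}. Sec.~\ref{S:limits} shows that the rates are optimal and proves
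Theorem~\ref{T:counter}. Theorems~\ref{T:main} and~\ref{T:ivp} are proved in
Sec.~\ref{S:justif}.

\subsection{Bloch Waves and the Formal Derivation of the CMEs}\label{S:formal}

Under (H1) the potential is relatively bounded with respect to $\Delta$ with
bound zero. Hence $\cL_k$ is self-adjoint on the $k$-quasiperiodic
$H^2_{\rm loc}$-functions and has compact resolvent. The substitution
$u=\eps^{1/2}e^{-\ri\omega_0t}v$ turns \eqref{E:GP} into
\begin{equation}\label{E:v}
\Res(v):=-\ri\pa_tv+\cL v+\eps G(v)=0,\qquad G(v):=Wv+\sigma|v|^2v .
\end{equation}
For a profile $f$ let $(\cR f)(x):=\sum_kf_k(\eps x,x)$. Then
\begin{equation}\label{E:twoscale}
\cL\cR f=\cR(\cL f+\eps Df-\eps^2\Delta_Xf),\qquad G(\cR f)=\cR\cG(f),
\end{equation}
where on the right $\cL$ acts in $x$ only. For $v=\cR(a+\eps b)$ with $T=\eps t$
the terms of order $\eps$ in \eqref{E:v} cancel if
$\cL_kb_k=\ri\pa_Ta_k-Da_k-\cG(a)_k$. The solvability condition is
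\eqref{E:CME}.

Choose an orthonormal basis in each $\cE_k$. Denote the resulting Bloch waves by
$\Phi_j$ and their wave vectors by $k^{(j)}$, and write
$a=\sum_jA_j(X,T)\Phi_j(x)$. Then \eqref{E:CME} reads
\begin{equation}\label{E:CMEcoord}
\ri\Big(\pa_TA_j+\sum_{n:\,k^{(n)}=k^{(j)}}v_g^{(j,n)}\cdot\nabla_XA_n\Big)
=\langle\cG(a)_{k^{(j)}},\Phi_j\rangle,\qquad
v_g^{(j,n)}:=\langle-2\ri\nabla\Phi_n,\Phi_j\rangle .
\end{equation}
The matrices $(K\cdot v_g^{(j,n)})$ are Hermitian; at a Dirac point they give
the Dirac operator. The linear part therefore generates isometries of $\cA^s$.
By Lemma~\ref{L:fibre} below the right hand side is Lipschitz on bounded subsets
of $\cA^s$, so \eqref{E:CME} is locally well posed in each $\cA^s$.

By Theorem~\ref{T:main}, an ansatz with $N$ carriers is valid exactly when its
$N$ envelopes satisfy their equations in \eqref{E:CMEcoord} and the remaining
equations hold with $A_j=0$. Under (A3) of \cite{DW} the remaining equations are
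trivial. Under (A2) and (A6) of \cite{DW}, each carrier $\Phi_n\in\cE_k$ is the
$L^2$-limit, as $h\to0$, of solutions of
\[
(\cL_k-2\ri h\cdot\nabla+|h|^2)\Phi_n^h=\big(h\cdot v_g^{(n)}+o(|h|)\big)\Phi_n^h,
\]
where $v_g^{(n)}$ is its group velocity. Pair this with $\Phi_j\in\cE_k$, move
the operator onto $\Phi_j$, divide by $|h|$ and let $h\to0$. This gives
$v_g^{(j,n)}=\delta_{jn}v_g^{(n)}$, so \eqref{E:CMEcoord} is the system of
\cite{DW}. The regularity assumed there implies (H4) and $a(0)\in\cA^{r+2}$ with
$r=d/2$.

\section{Limits of the Coupled Mode Approximation}\label{S:limits}

In this section $V=W=0$, $\omega_0=0$, and $\sigma$ has mean zero. The space
$\cE_0$ consists of the constants. For every $A$ with $\hat A\in L^1(\R^d)$ the
profile with the single component $a_0=A(X)$ is a stationary solution of
\eqref{E:CME}, and (H3) holds with $J=\{0\}$. Solutions of \eqref{E:v} satisfy
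Duhamel's formula in $\mathcal S'(\R^d)$, with the group $e^{\ri t\Delta}$.

\subsection{Optimality of the rate}

\begin{proposition}\label{P:rate}
Let $\sigma=0$ and $\hat A\geq0$. Every solution on $[0,T_0/\eps]$, whatever its
initial value, satisfies
\[
\sup_t\|u-\uapp\|_{L^\infty}\geq c\,T_0\,\eps^{3/2}
\int_{4\eps T_0|K|^2\leq1}|K|^2\hat A(K)\dd K,\qquad c=c(d)>0 .
\]
\end{proposition}

\begin{proof}
Put $t_*=T_0/\eps$ and $E=v-A(\eps\cdot)$. Then
\[
(e^{\ri t_*\Delta}-1)A(\eps\cdot)=E(t_*)-e^{\ri t_*\Delta}E(0).
\]
Let $\psi\geq0$ be smooth, supported in the unit ball and equal to $1$ for
$|\xi|\leq1/2$. Apply the Fourier multiplier $\psi(t_*^{1/2}\xi)$. By scaling,
its kernel and that of $\psi(t_*^{1/2}\xi)e^{-\ri t_*|\xi|^2}$ have $L^1$-norms
independent of $t_*$. The imaginary part at $x=0$ thus gives
\[
\int\psi\big((\eps T_0)^{1/2}K\big)\sin(\eps T_0|K|^2)\hat A(K)\dd K
\leq C\sup_t\|E(t)\|_{L^\infty}.
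\]
Now use $\sin y\geq y/2$ on $[0,1]$.
\end{proof}

So for $0\leq\hat A\not\equiv0$ the error is never $o(\eps^{3/2})$, and it is
$O(\eps^{3/2})$ only if $a\in\cA^2$. The choice
$\hat A=(1+|K|)^{-d-s}\log^{-2}(2+|K|)$ gives $a\in\cA^s$ and an error of at
least $c\eps^{(1+s)/2}|\log\eps|^{-2}$. Hence the exponent in \eqref{E:main}
cannot be increased.

\subsection{The initial value problem for $d\geq4$}

We prove Theorem~\ref{T:counter}. The argument rests on the classical bound for
quadratic exponential sums at a badly approximable time \cite{HL14}, which is
also the basis of the regularity results in \cite{KR99}. Put
$\beta:=d/2-2$ and $t_0:=\pi\sqrt2<5$. For
$f=\sum_{\eta\in\Z^d}f_\eta e^{\ri\eta\cdot x}$ define
\[
Uf:=\sum_{\eta\neq0}|\eta|^{-2}e^{-\ri t_0|\eta|^2}f_\eta e^{\ri\eta\cdot x}.
\]

\emph{Step 1: reduction to a linear bound.} Suppose that, for a given $\sigma$,
solutions as in Theorem~\ref{T:counter} exist. Then
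$E_\eps:=(v-A(\eps\cdot))/\eps$ is uniformly bounded, vanishes at $t=0$ and
satisfies
\[
\ri\pa_tE_\eps+\Delta E_\eps=\sigma|v|^2v-\eps(\Delta A)(\eps x).
\]
The right hand side is bounded and tends to $\sigma$ locally uniformly. By
Duhamel's formula $E_\eps(t_0)\to U\sigma-(-\Delta)^{-1}\sigma$ in
$\mathcal S'$. The limit is bounded, and so is $(-\Delta)^{-1}\sigma$. Hence
$U\sigma\in L^\infty$.

If the theorem were false, $U$ would therefore map $C^\beta(\T)$ into
$L^\infty(\T)$, since it is linear and annihilates constants. By the closed graph
theorem the functional $\ell(f):=(Uf)(0)$ would satisfy
\begin{equation}\label{E:ell}
|\ell(f)|\leq C\|f\|_{C^\beta}\quad\text{for all trigonometric polynomials }f.
\end{equation}

\emph{Step 2: test functions.} Write $\|\cdot\|$ for the distance to $\Z$. For
$\phi\in C_c^\infty(\R)$, expanding the square and summing by parts twice gives,
uniformly in $y\in\R$,
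\begin{align*}
\Big|\sum_n\phi\big(\tfrac nN\big)e^{\ri t_0n^2+\ri ny}\Big|^2
&\leq\sum_{|h|\leq CN}\Big|\sum_n\phi\big(\tfrac{n+h}N\big)
\overline{\phi\big(\tfrac nN\big)}e^{2\pi\ri\sqrt2hn}\Big|\\
&\leq\sum_{|h|\leq CN}\frac{CN}{(1+N\|\sqrt2h\|)^2}\leq CN .
\end{align*}
The last step holds because $\|\sqrt2h\|\geq c/|h|$ for $h\ne0$, so that the
points $\sqrt2h$ are $c'/N$-separated modulo $1$. Now fix
$0\leq\phi\in C_c^\infty((1,2))$ with $\phi\not\equiv0$, let
$\psi(\xi):=\prod_i\phi(\xi_i)$, and set
\[
g_N(x):=N^{2-d}\sum_{\eta\in\Z^d}\psi(\eta/N)e^{\ri t_0|\eta|^2}e^{\ri\eta\cdot x}.
\]
The bound above, applied in each variable, yields
\begin{equation}\label{E:gN}
\|\pa^\alpha g_N\|_{L^\infty}\leq C_\alpha N^{|\alpha|-\beta}.
\end{equation}
For $\zeta\in\Z^d$ and large $N$ we have
\[
\ell(e^{\ri\zeta\cdot x}g_N)=N^{-d}\sum_\eta\psi(\eta/N)
\Big|\frac{\eta+\zeta}N\Big|^{-2}e^{-\ri t_0(2\eta\cdot\zeta+|\zeta|^2)}.
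\]
For $\zeta=0$ this tends to $c_0:=\int\psi(\xi)|\xi|^{-2}\dd\xi>0$. For
$\zeta\neq0$ it tends to $0$ by summation by parts, as $\sqrt2\zeta\notin\Z^d$.
So for each trigonometric polynomial $\chi$, with mean value $\chi_0$,
\begin{equation}\label{E:lim}
\ell(\chi g_N)\to c_0\chi_0\qquad(N\to\infty).
\end{equation}

\emph{Step 3: odd $d$.} Let $f_n:=\sum_{j=1}^ng_{2^j}$. For $|\alpha|=\beta-1/2$,
estimate \eqref{E:gN} gives
\[
|\pa^\alpha f_n(x+h)-\pa^\alpha f_n(x)|
\leq C\sum_j\min\{2^{-j/2},2^{j/2}|h|\}\leq C|h|^{1/2}.
\]
Thus $(f_n)$ is bounded in $C^\beta$. But $\ell(f_n)/n\to c_0$ by \eqref{E:lim},
which contradicts \eqref{E:ell}.

\emph{Step 4: even $d$.} Now $\beta$ is an integer. By \eqref{E:ell} and the
Hahn-Banach and Riesz theorems there are finite measures $\mu_\alpha$ with
$\ell(f)=\sum_{|\alpha|\leq\beta}\int\pa^\alpha f\dd\mu_\alpha$. By \eqref{E:gN},
\[
\ell(\chi g_N)=\sum_{|\alpha|=\beta}\int\chi\,\pa^\alpha g_N\dd\mu_\alpha+O(1/N).
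\]
The functions $\pa^\alpha g_N$ in this sum are bounded and their frequencies tend
to infinity, so they converge weak-$*$ to zero in $L^\infty$. Hence the
absolutely continuous parts of the $\mu_\alpha$ do not contribute in the limit.
Let $\mu^{\rm s}$ be the sum of the total variations of the singular parts. From
\eqref{E:lim} we obtain
\[
c_0|\chi_0|\leq C\int|\chi|\dd\mu^{\rm s},
\]
first for trigonometric polynomials and then for all $\chi\in C(\T)$. Since
$\mu^{\rm s}$ is singular, there are continuous $\chi\geq0$ of mean one for which
the right hand side is arbitrarily small. This contradiction proves
Theorem~\ref{T:counter}. \qed

\section{Justification of the CMEs}\label{S:justif}

We absorb $\omega_0$ into $V$ and begin with the function spaces. Two scales of
spaces on $\T$ are treated simultaneously:
\begin{itemize}
\item[(L)] $m:=\lfloor d/4\rfloor+1$, $B_0:=C(\T)$, $B_j:=L^{2m/j}(\T)$ for
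$1\leq j\leq m$, and $r_j:=0$;
\item[(S)] under (H4): $m:=1$, $r_0:=r+2$, $r_1:=r$, and $B_j:=H^{r_j}(\T)$.
\end{itemize}
Scale (L) is used for Theorem~\ref{T:main} and scale (S) for
Theorem~\ref{T:ivp}. For a $k$-quasiperiodic $f$ with $k\in\B$ we write
$\|f\|_{B_j}$ for the norm of $e^{-\ri k\cdot x}f$. We use the Sobolev product
rule: multiplication maps $H^{s_1}\times H^{s_2}$ boundedly into $H^{s_3}$ if
$0\leq s_3\leq\min\{s_1,s_2\}$ and $s_1+s_2-s_3>d/2$.

In both scales $B_0\subset\dots\subset B_m\subset L^2$, $B_0\subset C(\T)$, and
complex conjugation is bounded. By H\"older's inequality or the product rule,
\begin{equation}\label{E:prod}
\begin{gathered}
\|fg\|_{B_{i+j}}\leq C\|f\|_{B_i}\|g\|_{B_j}\quad(i+j\leq m),\qquad
\|\sigma f\|_{B_j}\leq C\|f\|_{B_j}\quad(j\geq1),\\
\|e^{\ri h\cdot x}f\|_{B_j}\leq C(1+|h|)^{r_j}\|f\|_{B_j}\quad(h\in\R^d),
\end{gathered}
\end{equation}
uniformly in the wave vectors of $f$ and $g$. Let $R_k$ be the reduced resolvent,
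that is, $\cL_kR_k=1-P_k$ and $R_kP_k=0$.

\begin{lemma}\label{L:fibre}
There is $\mu>0$ such that $Q_k:=(\cL_k+\mu)^{-1}$ exists and the following
operators are bounded uniformly in $k\in\B$ and $t\in\R$:
\begin{gather*}
Q_k:B_{j+1}\to B_j\quad(0\leq j<m),\qquad e^{-\ri t\cL_k}:B_m\to B_m,\\
P_k:L^2\to B_0,\qquad\nabla P_k:L^2\to B_1 .
\end{gather*}
The group is strongly continuous on $B_m$, and in scale (S) its generator has
domain $B_0$. For each fixed $k$ the operators $R_k:B_1\to B_0$ and
$\nabla R_k:B_1\to B_1$ are bounded.
\end{lemma}

\begin{proof}
Let $\Gamma:=(\mu-\Delta)^{-1}$. In both scales we show, besides the claims on
$Q_k$ and the group, that $\nabla Q_k:B_1\to B_1$ and $Q_k^n:L^2\to B_0$ are
uniformly bounded for some $n$.

\emph{Scale (L).} On quasiperiodic functions $|\Gamma f|$ is dominated by the
convolution of $|f|$ with the periodized Bessel kernel. This kernel is in
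$L^p(\T)$ for $1-1/p<2/d$, and for finite $p$ its norm tends to zero as
$\mu\to\infty$. We have $1/(2m)<2/d$ and $1/q<2/d$. By the inequalities of
H\"older and Young, $\Gamma$ maps $B_{j+1}$ to $B_j$, and for large $\mu$ the
operator $\Gamma V$ has norm at most $1/2$ on each $B_j$. Thus
$Q_k=\sum_{i\geq0}(-\Gamma V)^i\Gamma$ maps $B_{j+1}$ to $B_j$, and we can take
$n=m$.

The periodized modulus of the gradient of the kernel is in $L^p$ for
$1-1/p<1/d$. Moreover $1/q-1/(2m)<1/d$, because $q\geq2=2m$ for $d\leq3$ and
$2m\leq d$ for $d\geq4$. So $\nabla\Gamma$ maps both $B_1$ and $L^q$ to $B_1$,
and $\nabla Q_k=\nabla\Gamma(1-VQ_k)$ is bounded on $B_1$. The group is unitary on
$B_m=L^2$.

\emph{Scale (S).} Fix $0<\vartheta<\min\{2,r+2-d/2\}$. For $2\leq s\leq r+2$ the
product rule gives $\|Vf\|_{H^{s-2}}\leq C\|f\|_{H^{s-\vartheta}}$. Hence
$V\Gamma$ has norm $O(\mu^{-\vartheta/2})$ on $H^{s-2}$. For large $\mu$,
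therefore, $\cL_k+\mu:H^s\to H^{s-2}$ is an isomorphism, uniformly in $k$. This
gives all claims on $Q_k$. The group commutes with $\cL_k+\mu$, so it is
uniformly bounded and strongly continuous on $H^2$ as well as on $L^2$. By
interpolation the same holds on $H^s$ for $0\leq s\leq2$. Conjugating with
$\cL_k+\mu$ extends this to $s\leq r+2$.

In both scales the bounds on $P_k$ follow from $P_k=(\mu Q_k)^{n+1}P_k$.
Finally, $R_k=Q_k(1-P_k+\mu R_k)$. Iterating this identity $n$ times and using
that $R_k$ is bounded on $L^2$, we see that $R_k$ is bounded on $B_1$. One more
application gives the last claim.
\end{proof}

Let $\cW_j$ be the Banach space of functions $v=\int_\B v_k\dd k$ on $\R^d$ such
that $k\mapsto e^{-\ri k\cdot x}v_k$ is in $L^1(\B,B_j)$, with the norm
$\|v\|_{\cW_j}:=\int_\B\|v_k\|_{B_j}\dd k$. For $\eta\in\Z^d$ we have
$v(x+2\pi\eta)=\int_\B e^{2\pi\ri k\cdot\eta}v_k(x)\dd k$. So the $v_k$ are
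determined by $v$. By the Riemann-Lebesgue lemma, $\cW_0$ embeds into the
continuous functions vanishing at infinity.

Products correspond to convolutions in $k\in\R^d/\Z^d$. Therefore \eqref{E:prod}
holds with $\cW_j$ in place of $B_j$, and multiplication by $W$ is bounded on
$\cW_j$ for $j\geq1$. The operators $(\cL+\mu)^{-1}$ and $e^{-\ri t\cL}$ act on
each $v_k$ separately and inherit the properties in Lemma~\ref{L:fibre}.

For general profiles we use the norms
$\|f\|_{s,j}:=\sum_k\int(1+|K|)^s\|\hat f_k(K)\|_{B_j}\dd K$. By
Lemma~\ref{L:fibre},
\[
\|a\|_{s,0}\leq C\|a\|_s,\qquad\|Da\|_{s,1}\leq C\|a\|_{s+1},\qquad
\|Pf\|_s\leq C\|f\|_{s,1}
\]
for $a$ with values in the spaces $\cE_k$. By \eqref{E:prod} and Young's
inequality,
\begin{equation}\label{E:Glip}
\|\cG(f)-\cG(g)\|_{s,1}\leq C(1+\|f\|_{s,0}^2+\|g\|_{s,0}^2)\|f-g\|_{s,0}.
\end{equation}
The function $e^{\ri\eps K\cdot x}\hat f_k(K)$ is $(k+\eps K)$-quasiperiodic.
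Changing variables to $k+\eps K$ and using \eqref{E:prod}, we get
\begin{equation}\label{E:R}
\|\cR f\|_{\cW_j}\leq C\sum_k\int(1+\eps|K|)^{r_j}\|\hat f_k(K)\|_{B_j}\dd K,
\qquad\|\cR f\|_{L^\infty}\leq C\|f\|_{0,0}.
\end{equation}

\subsection{The extended ansatz}

Let $a\in C([0,T_0],\cA^0)$ solve \eqref{E:CME}, with $\sup_T\|a\|_0\leq M$. Fix
a finite set $S\subset\B$. Let $\Pi$ be the truncation of profiles to $k\in S$
and $\eps(1+|K|)^2\leq1$. With $\nu(K):=\min\{1,\eps(1+|K|)^2\}$, the
truncation is measured by
\[
\tau:=\sup_T\sum_k\int\nu(K)\|\hat a_k(K,T)\|_{L^2}\dd K,\qquad
\theta:=\sup_T\big(\|1_{\B\setminus S}\,a\|_0
+\|1_{\B\setminus S}\,\cG(a)\|_{0,1}\big).
\]
We define the extended ansatz $z$ by
\[
a^\eps:=\Pi a,\qquad f:=Da^\eps+\Pi\cG(a^\eps),\qquad b_k:=-R_kf_k,\qquad
z(t):=\cR(a^\eps+\eps b)(\eps t).
\]
Only the finitely many $R_k$ with $k\in S$ enter, so there are no small
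divisors. From now on $C$ may depend on $M$ and the coefficients, but not on
$S$, $T_0$ or $\eps$.

\subsection{The residual}

\begin{lemma}\label{L:res}
There are $C_0$, independent of $S$, and $C_S\geq1$, both independent of $\eps$
and $T_0$, with the following property. If $\delta:=\eps+C_S\tau+\theta\leq1$,
then $z\in C^1([0,T_0/\eps],\cW_0)$, $\Res(z)\in C([0,T_0/\eps],\cW_1)$, and
\begin{equation}\label{E:z}
\|z\|_{\cW_0}\leq C_0,\qquad\|\pa_tz\|_{\cW_0}\leq C_0\delta,\qquad
\|\Res(z)\|_{\cW_1}\leq C_0\eps\delta .
\end{equation}
Moreover $\|z(t)-\cR a(\eps t)\|_{L^\infty}\leq C_0\delta$, and in scale (S)
\begin{equation}\label{E:z0}
\|z(0)-\cR a(0)\|_{\cW_0}\leq C_0\delta\,(1+\|a(0)\|_{r+2}).
\end{equation}
\end{lemma}

\begin{proof}
Since $\nu(K_1+K_2+K_3)\leq3\sum_i\nu(K_i)$, the $\nu$-weighted $B_1$-norms of
$\cG(a)$ and $\cG(a^\eps)$ are at most $C\tau$. The weight equals
$\eps(1+|K|)^2$ for the $K$ kept by $\Pi$, and $1$ for all others. Hence
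\begin{gather}
\eps\big(\|a^\eps\|_2+\|\Pi\cG(a)\|_{2,1}+\|\Pi\cG(a^\eps)\|_{2,1}\big)\leq C\tau,
\label{E:low}\\
\|a-a^\eps\|_0+\|(1-\Pi)\cG(a)\|_{0,1}\leq C(\tau+\theta).\label{E:high}
\end{gather}
Applying $\Pi$ to \eqref{E:CME} gives
\begin{equation}\label{E:aeps}
\ri\pa_Ta^\eps=P\big(Da^\eps+\Pi\cG(a)\big).
\end{equation}
So $a^\eps$ is $C^1$ in $T$, and $\eps\|\pa_Ta^\eps\|_1\leq C\tau$ by
\eqref{E:low}. With \eqref{E:Glip} it follows that
$\eps\|f\|_{1,1}+\eps\|\pa_Tf\|_{0,1}\leq C\tau$. The last claim of
Lemma~\ref{L:fibre} now provides $C_S$ such that
\begin{equation}\label{E:b}
\eps\big(\|b\|_{1,0}+\|Db\|_{0,1}+\|\pa_Tb\|_{0,0}\big)\leq C_S\tau\leq\delta .
\end{equation}

From \eqref{E:twoscale}, \eqref{E:aeps}, $\cL a^\eps=0$ and $\cL b=-(1-P)f$ we
compute $\Res(z)=\eps\cR(g_1+g_2)$ with
\begin{align*}
g_1&=P\Pi\big(\cG(a^\eps)-\cG(a)\big)+(1-\Pi)\cG(a^\eps)
+\cG(a^\eps+\eps b)-\cG(a^\eps),\\
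g_2&=\eps\big(Db-\ri\pa_Tb-\Delta_Xa^\eps-\eps\Delta_Xb\big).
\end{align*}
By \eqref{E:Glip}, \eqref{E:high} and \eqref{E:b} we have
$\|g_1\|_{0,1}\leq C\delta$. By \eqref{E:low}, \eqref{E:b} and the fact that
$\eps|K|^2\leq1$ on the support of $\hat b$, also $\|g_2\|_{0,1}\leq C\delta$.

The profiles $a^\eps,b,g_1,g_2$ are all supported in $\eps|K|\leq3$, where the
weight in \eqref{E:R} is bounded. Together with $\pa_t=\eps\pa_T$ this proves
\eqref{E:z}. Finally, $z-\cR a=\cR(a^\eps-a+\eps b)$. The $L^\infty$-bound follows
from \eqref{E:R}, \eqref{E:high} and \eqref{E:b}. For \eqref{E:z0} use in
addition $(1+\eps|K|)^{r+2}\leq C+C\eps(1+|K|)^{r+2}$.
\end{proof}

\subsection{The error}

The next lemma produces an exact solution near any slowly varying approximate
solution. It needs only one time derivative of the latter, in every dimension.

\begin{lemma}\label{L:shadow}
Let $0<\eps\leq\delta\leq1$, and let $z\in C^1([0,t_*],\cW_0)$ with
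$\Res(z)\in C([0,t_*],\cW_1)$ satisfy \eqref{E:z}. There is $C_1$, depending only
on $C_0$ and the coefficients, such that for
$C_1\delta e^{C_1\eps t_*}\leq1$ equation \eqref{E:v} has a solution
$v\in C([0,t_*],\cW_0)$ with
\[
\|v(t)-z(t)\|_{\cW_0}\leq C_1\delta e^{C_1\eps t}\qquad(0\leq t\leq t_*).
\]
In scale (S) one can prescribe any $v(0)$ with
$\|v(0)-z(0)\|_{\cW_0}\leq C_0\delta$.
\end{lemma}

\begin{proof}
On a time interval $I$ we consider functions $E\in\bigcap_{j=0}^mC^j(I,\cW_j)$ and
$F\in\bigcap_{j=1}^mC^j(I,\cW_j)$. At each time we put
\[
[E]:=\sum_{j=0}^m\|\pa_t^jE\|_{\cW_j},\qquad
[F]_*:=\|F\|_{\cW_1}+\sum_{j=1}^m\|\pa_t^jF\|_{\cW_j}.
\]

\emph{Step 1: the nonlinearity.} By \eqref{E:prod},
$\pa_t^iE_1\,\pa_t^{j-i}E_2$ lies in $\cW_j$. Applied to difference quotients,
the same estimate justifies the Leibniz rule. Hence
$[E_1E_2]\leq C[E_1][E_2]$. Also $[\sigma E]_*+[WE]_*\leq C[E]$, so that
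\begin{equation}\label{E:NL}
[G(E_1)-G(E_2)]_*\leq C\big(1+[E_1]^2+[E_2]^2\big)[E_1-E_2].
\end{equation}

\emph{Step 2: the linear equation.} Let $I=(-\infty,t_*]$ and $F=0$ for
$t\leq-1$. Put
\[
E(t)=\cI F(t):=-\ri\int_{-\infty}^te^{-\ri(t-t')\cL}F(t')\dd t'.
\]
We claim that $E$ belongs to the class above and
\begin{equation}\label{E:lin}
[E](t)\leq C[F]_*(t)+C\int_{-1}^t[F]_*(t')\dd t'.
\end{equation}
Consider the statement that $E\in C^n(I,\cW_n)$ and that
$\|\pa_t^jE(t)\|_{\cW_n}$ is bounded by the right hand side of \eqref{E:lin} for
all $j\leq n$. It holds for $n=m$, because $\pa_t^jE=\cI\pa_t^jF$ and the group is
bounded on $\cW_m$. For $j<m$ the forcing $\pa_t^jF$ is in $C^1(I,\cW_m)$. So
$\pa_t^jE$ is a classical solution of the inhomogeneous equation, that is,
\begin{equation}\label{E:ell2}
\pa_t^jE=(\cL+\mu)^{-1}\big(\ri\pa_t^{j+1}E+\mu\pa_t^jE-\pa_t^jF\big).
\end{equation}
If the statement holds for some $n\geq1$, then for $j\leq n-1$ the bracket in
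\eqref{E:ell2} is continuous and controlled in $\cW_n$. By Lemma~\ref{L:fibre} the
statement holds for $n-1$. Downward induction proves \eqref{E:lin}.

In scale (S) we instead take $I=[0,t_*]$ and solve $\ri\pa_tE=\cL E+F$ with
$E(0)=E_0\in\cW_0$. Then
\[
\pa_tE=-\ri e^{-\ri t\cL}\big(\cL E_0+F(0)\big)
-\ri\int_0^te^{-\ri(t-t')\cL}\pa_tF(t')\dd t'.
\]
Using \eqref{E:ell2} with $j=0$, we obtain \eqref{E:lin} with the integral over
$[0,t]$ and the additional terms $C\|E_0\|_{\cW_0}+C[F]_*(0)$.

\emph{Step 3: smoothing in time.} Extend $z$ by $z(t):=z(0)$ for $t<0$. The
extension is $C_0\delta$-Lipschitz in $\cW_0$. For $t<0$ its residual equals
$\Res(z)(0+)+\ri\pa_tz(0+)$, which is $O(\delta)$ in $\cW_1$.

Fix $\rho\in C_c^\infty((0,1))$ with $\int\rho=1$ and let $y:=\rho*z$, the
convolution in $t$. Then $y(0)=z(0)$. Since $\pa_t^jy=\rho^{(j-1)}*\pa_tz$ for
$j\geq1$,
\begin{equation}\label{E:y}
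\|y-z\|_{\cW_0}+\sum_{j=1}^m\|\pa_t^jy\|_{\cW_0}\leq C\delta,\qquad[y]\leq C .
\end{equation}
The residual of $y$ is
\[
\Res(y)=\rho*\Res(z)+\eps\big(G(y)-\rho*G(z)\big).
\]
In the first term all time derivatives can be put on $\rho$. In the second, both
$G(y)$ and $\rho*G(z)$ differ from $G(z)$ by $O(\delta)$ in $\cW_1$. For
$1\leq j\leq m$, each of $\pa_t^jG(y)$ and
$\pa_t^j(\rho*G(z))=\rho^{(j-1)}*\pa_tG(z)$ is $O(\delta)$ in $\cW_1$, by
\eqref{E:y} and \eqref{E:z}. Therefore
\begin{equation}\label{E:Resy}
[\Res(y)]_*(t)\leq C\delta\big(\eps+1_{\{t\leq1\}}\big).
\end{equation}

\emph{Step 4: the fixed point.} Let $\chi$ be smooth with $\chi=0$ for $t\leq-1$
and $\chi=1$ for $t\geq0$. We solve
\begin{equation}\label{E:fix}
E=\cI\big(\chi\Res(y)\big)+\eps\,\cI\big(G(y+E)-G(y)\big)
\end{equation}
among the $E$ which vanish for $t\leq-1$. Then $v:=y+E$ solves \eqref{E:v} for
$t\geq0$. We use the complete norm
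\[
\|E\|_\lambda:=\sup_{t\leq t_*}e^{-\lambda\eps t}[E](t),\qquad1\leq\lambda\leq1/\eps.
\]
By \eqref{E:lin} and \eqref{E:Resy}, the first term in \eqref{E:fix} has norm at
most $C_2\delta$. By \eqref{E:NL} and \eqref{E:lin}, on the set where
$\sup_t[E]\leq1$ the second term has Lipschitz constant at most
$C_3(\eps+1/\lambda)$. Here $C_2,C_3\geq1$ do not depend on $\lambda$.

Take $\lambda=4C_3$. If $\eps\leq1/\lambda$ and
$2C_2\delta e^{\lambda\eps t_*}\leq1$, the right hand side of \eqref{E:fix} is a
contraction of the ball $\|E\|_\lambda\leq2C_2\delta$ into itself. Both conditions
follow from the hypothesis if $C_1$ is large. The fixed point and \eqref{E:y} give
the asserted estimate.

In scale (S) with prescribed $v(0)$ we argue on $[0,t_*]$, with $\chi=1$ and
$E_0=v(0)-z(0)$. The additional terms from Step~2 contribute $C\delta$ to the
first bound and $C\eps$ to the Lipschitz constant, so the same argument applies.
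\end{proof}

\begin{proof}[Proof of the existence statements in Theorems~\ref{T:main}
and~\ref{T:ivp}]
Let $a$ solve \eqref{E:CME}. By Lemmas~\ref{L:res} and~\ref{L:shadow} in scale
(L), whenever $C\delta e^{CT_0}\leq1$ there is a solution with
\[
\|u(\cdot,t)-\uapp(\cdot,t)\|_{L^\infty}\leq C\eps^{1/2}\delta e^{C\eps t},
\qquad\delta=\eps+C_S\tau+\theta,
\]
where $C$ is independent of $S$. It is continuous and decays in $x$, because it
takes values in $\cW_0$.

For Theorem~\ref{T:main}(ii) take $S=J$. Then $\theta=0$, and
$\tau\leq M\eps^{s/2}$ because $\nu(K)\leq\eps^{s/2}(1+|K|)^s$.

For Theorem~\ref{T:main}(i), the ranges of $a$ and $\cG(a)$ over $[0,T_0]$ are
compact in the norms $\|\cdot\|_0$ and $\|\cdot\|_{0,1}$. Hence $\theta$ is
arbitrarily small for suitable finite $S$, and $\tau\to0$ as $\eps\to0$. Letting
$S$ grow slowly enough as $\eps\to0$, we achieve $\delta\to0$.

For Theorem~\ref{T:ivp} we repeat this in scale (S), with $C_0$ replaced by
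$C_0(1+\|a(0)\|_{r+2})$. By \eqref{E:z0} we may prescribe $v(0)=\cR a(0)$.
\end{proof}

The solution in Theorem~\ref{T:ivp} is the only mild solution with this initial
value whose Bloch transform is continuous in $t$ with values in
$L^1(\B,C(\T))$. Indeed, Gronwall's inequality applies in $L^1(\B,L^2(\T))$ to the
difference of two such solutions. In particular, under the assumptions of
\cite{DW} it is the solution considered there.

\subsection{Necessity of the CMEs}

It remains to prove the ``only if'' part of Theorem~\ref{T:main}(i). Assume that
$v$ solves \eqref{E:v} and $v-\cR a(\eps t)\to0$ uniformly. Let $\Phi\in\cE_k$ and
$\varphi\in C_c^\infty(\R^d\times(0,T_0))$. Since $\Phi\in H^2_{\rm loc}$, we may
test \eqref{E:v} with $\overline{\Phi(x)}\varphi(\eps x,\eps t)$. Using
$\cL\bar\Phi=0$ and $(x,t)=(X,T)/\eps$, we find
\[
\iint\Big(v\big(-\ri\bar\Phi\,\pa_T\varphi+2\nabla\bar\Phi\cdot\nabla_X\varphi
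+\eps\bar\Phi\,\Delta_X\varphi\big)-G(v)\bar\Phi\varphi\Big)\dd X\dd T=0 .
\]
Up to $o(1)$ we can drop the term with $\Delta_X\varphi$ and replace $v$ and
$G(v)$ by $\cR a$ and $\cR\cG(a)$.

Let $g\in L^1_{\rm loc}$ be $l$-quasiperiodic and $\phi\in C_c(\R^d)$. Then
$\int g(X/\eps)\phi(X)\dd X$ is bounded by $C\|g\|_{L^1(\T)}\|\phi\|_{L^\infty}$,
with $C$ depending on the support of $\phi$. As $\eps\to0$ it tends to the mean of
$g$ times $\int\phi$ if $l\in\Z^d$, and to $0$ otherwise. This follows from the
Riemann-Lebesgue lemma after approximating $e^{-\ri l\cdot x}g$ by trigonometric
polynomials.

We apply this to each component of the profiles, for fixed $K$ and $T$. By
dominated convergence only the components with index $k$ survive, and
\[
\iint\Big(-\ri\langle a_k,\Phi\rangle\pa_T\varphi
+2\langle a_k,\nabla\Phi\rangle\cdot\nabla_X\varphi
-\langle\cG(a)_k,\Phi\rangle\varphi\Big)\dd X\dd T=0 .
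\]
As $k$, $\Phi$ and $\varphi$ are arbitrary, this is the weak form of
\eqref{E:CME}. The proof of Theorem~\ref{T:main} is complete. \qed

\end{document}
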